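\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CE}{\overline{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\UD}{\mathbb D}
\newcommand{\Can}{\mathcal C}
\newcommand{\Mob}{\mathsf{M\ddot ob}}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Im}{\mathsf{Im}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A dilatation gap for self-similar Julia sets]{A dilatation gap for uniformly quasiregular maps with self-similar Julia sets}
\author{Claude}
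\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fletcher and Vellis [Math. Z. \textbf{299} (2021), 853--866] showed that every uniformly perfect and uniformly disconnected compact set in the plane is the Julia set of a uniformly quasiregular map. We prove that for the middle-thirds Cantor set the dilatation of such a map cannot be close to~$1$, whatever its degree. This answers a recent question. The same holds for every planar self-similar set with the open set condition other than a segment, and for the limit set of every non-elementary convex cocompact Kleinian group other than a circle or the sphere. In contrast, we construct a Cantor set which is not a rational Julia set but is the Julia set of maps with dilatation arbitrarily close to~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Iteration theory of rational functions extends to \emph{uniformly quasiregular} maps, i.e.\ maps all of whose iterates are $K$-quasiregular with the same~$K$, see~\cite{IM}. On the Riemann sphere~$\CE$ every such map is quasiconformally conjugate to a rational one, as was shown by Sullivan~\cite{Su83} and Hinkkanen~\cite{Hi}. Their Julia sets are therefore exactly the quasiconformal images of rational Julia sets.

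In the Hausdorff metric, rational Julia sets can take almost any shape, see Lindsey~\cite{Li}, Bishop and Pilgrim~\cite{BP}, and Lindsey and Younsi~\cite{LY}. Here we are concerned with approximation in the quasiconformal sense, which takes all scales into account. For a compact set $E\subset\CE$ put
\[
K(E):=\inf\big\{K\colon E=J(f)\text{ for some $f$, $\deg f\ge2$, with $K$-quasiregular iterates}\big\},
\]
where $\inf\emptyset:=+\infty$. Fletcher and Vellis~\cite{FV} proved that $K(E)$ is finite whenever $E$ is uniformly perfect and uniformly disconnected. In particular, this applies to the middle-thirds Cantor set~$\Can$. The possibility that $K(\Can)=1$ is left open in \cite[Section~7, Problem~1]{CJ}. Equality would mean that $\Can$ can be obtained from rational Julia sets by quasiconformal maps with dilatation arbitrarily close to~$1$.

We show that this is not the case. After recalling the necessary notions in Section~\ref{S_prelim}, we prove in Section~\ref{S_gap} the following result.

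\begin{theorem}\label{TH_main}
We have $K(\Can)>1$. More generally:
\begin{itemize}
\item[(i)] if $E\subset\C$ is a self-similar set with the open set condition and with more than one point, then $K(E)=1$ if and only if $E$ is a line segment;
\item[(ii)] if $E$ is the limit set of a non-elementary convex cocompact Kleinian group, then $K(E)=1$ if and only if $E$ is a circle or the whole sphere.
\end{itemize}
\end{theorem}

\begin{remark}
No hypothesis is made on the degree, on the critical points or on hyperbolicity. Moreover, for $E=\Can$ the proof bounds from below the dilatation of any single quasiregular map $f$ with $\deg f\ge2$ and $f^{-1}(\Can)=\Can$. Hence the conclusion is the same whether one measures the dilatation of~$f$, of its iterates, or of a conjugacy to a rational map.
\end{remark}

Theorem~\ref{TH_main} is a consequence of the more general Theorem~\ref{TH_gap}. Its proof is a rescaling argument in the spirit of Zalcman's lemma~\cite{Za}. We rescale at the smallest scale at which injectivity fails, rather than at the scale given by the derivative. This guarantees that the limit function is not a M\"obius transformation.

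The second ingredient, proved in Section~\ref{S_rigid}, says that meromorphic maps between blow-ups of~$E$ must be M\"obius transformations. Rigidity statements of this kind go back to Sullivan~\cite{Su86}; see also Bedford and Fisher~\cite{BF} for blow-ups of hyperbolic Cantor sets. The idea that local symmetries accumulating at the identity produce a lamination comes from the work of Levin~\cite{Le} and of Levin and Przytycki~\cite{LP} on exact symmetries of Julia sets. We give a direct proof of the version we need.

It is not enough to know that a set is not a rational Julia set in order to conclude that $K(E)>1$. Nor is the gap uniform over all self-similar sets. Both facts are established in Section~\ref{S_examples}, see Theorem~\ref{TH_examples}.

One question remains. Our argument relies on compactness and gives no numerical lower bound. In particular, it does not determine the value of~$K(\Can)$, nor does it decide whether the infimum defining $K(\Can)$ is attained.

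\section{Preliminaries}\label{S_prelim}

\subsection{Quasiregular maps}
We write $D(x,r)$ for the open Euclidean disk with center~$x$ and radius~$r$, and $\UD:=D(0,1)$. Convergence of meromorphic functions is understood in the spherical metric. By an affine map we mean a map $z\mapsto az+b$ with $a\ne0$. We denote by $\Mob$ the group generated by the M\"obius transformations and $z\mapsto\bar z$, and by $|M'|$ the scaling factor of $M\in\Mob$.

A non-constant $K$-quasiregular map $f\colon\CE\to\CE$ can be written as $f=R\circ\varphi$, where $R$ is rational and $\varphi$ is a $K$-quasiconformal automorphism of~$\CE$ fixing $0$, $1$ and~$\infty$. If $\varphi_n$ are $K_n$-quasiconformal automorphisms fixing these three points and $K_n\to1$, then $\varphi_n\to\id$ uniformly on~$\CE$. For these facts see~\cite{LV}.

The Julia set $J(f)$ of a uniformly quasiregular map is the set of points near which its iterates do not form a normal family. It satisfies $f^{-1}(J(f))=J(f)$. We also use two classical properties of a rational map~$R$ with $\deg R\ge2$, see \cite[\S14]{Mi}: repelling periodic points are dense in~$J(R)$, and every non-empty relatively open subset of $J(R)$ is mapped onto $J(R)$ by some iterate of~$R$.

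\subsection{Limits of closed sets}
For closed sets $T_n,T\subset\C$ we write $T_n\to T$ if $T_n\cup\{\infty\}$ tends to $T\cup\{\infty\}$ in the spherical Hausdorff metric. The space of closed sets is then compact and metrizable.

\begin{lemma}\label{LM_Hurwitz}
Let $g_n$ be meromorphic functions in a domain $\Omega\subset\C$ which converge locally uniformly to a non-constant function~$g$. Let $T_n\to T$, $F_n\to F$, and $g_n^{-1}(F_n)=T_n\cap\Omega$. If $z\in\Omega$ is not a pole of~$g$, then $z\in T$ if and only if $g(z)\in F$. The same is true for complex conjugates of meromorphic functions.
\end{lemma}
\begin{proof}
If $T_n\ni z_n\to z$, then $F_n\ni g_n(z_n)\to g(z)$. Conversely, if $F_n\ni w_n\to g(z)$, then by Hurwitz's theorem $w_n=g_n(z_n)$ for large $n$ and some $z_n\to z$, and these points belong to~$T_n$.
\end{proof}

\subsection{M\"obius self-similar sets}
The following notion covers both classes of sets in Theorem~\ref{TH_main}.

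\begin{definition}\label{DF_MSS}
A perfect compact set $E\subset\C$ is called \emph{M\"obius self-similar} if there exist a disk $U$ centered at a point $u\in E$ and a constant $c>0$ with the following property. For every $x\in E$ and every $r\in(0,\diam E]$ there is $M\in\Mob$ such that
\begin{equation}\label{EQ_MSS}
M(U)\subset D(x,r),\qquad |M'(u)|\ge cr,\qquad M(E\cap U)=E\cap M(U).
\end{equation}
\end{definition}

\begin{remark}\label{RM_compact}
By Montel's theorem, the maps $(M-x)/r$, with $M$ satisfying the first two conditions in~\eqref{EQ_MSS}, form a relatively compact subset of~$\Mob$. Fix $u_1\in E\cap U\setminus\{u\}$. Then $|M(u_1)-M(u)|\ge2\kappa r$ with a constant $\kappa\in(0,1)$ independent of $x$ and~$r$. Therefore
\begin{equation}\label{EQ_UP}
E\cap\{z\colon\kappa r\le|z-x|\le r\}\ne\emptyset\qquad\text{for all $x\in E$ and $0<r\le\diam E$.}
\end{equation}
\end{remark}

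Recall that a \emph{self-similar set} is a non-empty compact set $E$ such that $E=\bigcup_iS_i(E)$ for finitely many contracting similarities~$S_i$. The \emph{open set condition} requires a non-empty open set $O$ whose images $S_i(O)$ are pairwise disjoint subsets of~$O$. A Kleinian group is \emph{convex cocompact} if it acts cocompactly on the hyperbolic convex hull of its limit set.

\begin{proposition}\label{PR_classes}
The following sets are M\"obius self-similar:
\begin{itemize}
\item[(i)] self-similar sets with the open set condition and with more than one point;
\item[(ii)] limit sets, contained in~$\C$, of non-elementary convex cocompact Kleinian groups.
\end{itemize}
\end{proposition}
\begin{proof}
In both cases the set~$E$ is perfect.

(i) By Schief's theorem~\cite{Sc}, the set $O$ in the open set condition can be chosen so that $O\cap E\ne\emptyset$. For a word $w=i_1\ldots i_n$ let $S_w:=S_{i_1}\circ\dots\circ S_{i_n}$, and let $\rho_w$ be its ratio. Since $E\subset\overline O$, the open set $S_w(O)$ misses $S_v(E)$ for every other word $v$ of the same length. Hence $E\cap S_w(O)=S_w(E\cap O)$.

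Let $U\subset O$ be a disk centered on~$E$. Given $x$ and~$r$, let $w$ be the shortest initial word of an address of $x$ for which $\rho_w\diam(E\cup U)<r$. Then $M:=S_w$ satisfies~\eqref{EQ_MSS} with $c:=\min_i\rho_i/\diam(E\cup U)$.

(ii) Let $\Gamma$ be the group, acting on the upper half-space. For $x\in E$ and $r\le\diam E$ there is $y\in E$ with $|y-x|\ge r/2$. Hence the point $(x,r)$ lies within a bounded hyperbolic distance from the convex hull of~$E$. Put $A(z):=(z-x)/r$. By cocompactness, there is $\gamma\in\Gamma$ such that $A\circ\gamma$ belongs to a compact set $\mathcal K$ of M\"obius transformations independent of $x$ and~$r$. Consequently, for some fixed $\eta>0$, the map $A\circ\gamma$ takes the spherical $\eta$-neighborhood of $\gamma^{-1}(x)\in E$ into~$\UD$.

Fix $u\in E$. The orbit of~$u$ is dense in~$E$, so there is a finite set $\Gamma_0\subset\Gamma$ such that $\Gamma_0u$ is $\eta/2$-dense in~$E$. Choose a disk $U$ centered at $u$ so small that all $\delta(U)$, $\delta\in\Gamma_0$, have spherical diameter less than $\eta/2$. For a suitable $\delta\in\Gamma_0$ the map $M:=\gamma\circ\delta$ takes $U$ into $D(x,r)$, and it preserves~$E$. Finally, $A\circ M$ belongs to the compact set $\mathcal K\Gamma_0$, which bounds $|M'(u)|/r$ from below.
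\end{proof}

\section{The dilatation gap}\label{S_gap}

\subsection{Weak tangents}
In this subsection $E$ is a M\"obius self-similar set, and $U$, $u$ are as in Definition~\ref{DF_MSS}.

\begin{definition}
A non-empty closed set $T\subset\C$ is a \emph{weak tangent} of $E$ if $A_n(E)\to T$ for some affine maps $A_n$ with $\inf_n|A_n'|>0$.
\end{definition}

Note that we do not require $|A_n'|\to\infty$. Thus $E$ is a weak tangent of itself.

\begin{lemma}\label{LM_copy}
Let $T$ be a weak tangent of~$E$ and let $V\subset\C$ be an open set meeting~$T$. Then there is $M\in\Mob$ such that $M(U)$ is a disk relatively compact in $V$ and $M(E\cap U)=T\cap M(U)$. In particular, $T$ has no isolated points.
\end{lemma}
\begin{proof}
Let $A_n(E)\to T$, and let $A_n(E)\ni w_n\to w\in T\cap V$. Take $r>0$ so small that $D(w,2r)\subset V$ and $r\le|A_n'|\diam E$ for all~$n$. Apply~\eqref{EQ_MSS} to the disk $A_n^{-1}(D(w_n,r))$ and compose with~$A_n$. We get maps $M_n\in\Mob$ such that
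\[
M_n(U)\subset D(w_n,r),\qquad |M_n'(u)|\ge cr,\qquad M_n(E\cap U)=A_n(E)\cap M_n(U).
\]
A subsequence converges to some $M\in\Mob$, and Lemma~\ref{LM_Hurwitz} completes the proof.
\end{proof}

Almost conformal deformations do not create new weak tangents.

\begin{lemma}\label{LM_qc}
Let $\varphi_n$ be $K_n$-quasiconformal automorphisms of $\C$, with $K_n\to1$. If $\varphi_n(E)\to T\ne\emptyset$ and $\inf_n\diam\varphi_n(E)>0$, then $T$ is a weak tangent of~$E$.
\end{lemma}
\begin{proof}
Write $\varphi_n=\psi_n\circ A_n$, where $A_n$ is affine and $\psi_n$ fixes $0$ and~$1$. Then $\psi_n\to\id$ uniformly on~$\CE$, and hence $A_n(E)\to T$. If $|A_n'|$ tended to $0$ along a subsequence, then the sets $A_n(E)$ would shrink to a point of~$T$. So would the sets $\varphi_n(E)$, contrary to the hypothesis.
\end{proof}

\begin{definition}
A point of a closed set $F\subset\C$ is called \emph{flat} if it has a neighborhood $V$ such that either $V\subset F$, or $F\cap V=L\cap V$ for some circle or straight line~$L$.
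\end{definition}

The proof of the next statement is postponed to Section~\ref{S_rigid}.

\begin{proposition}\label{PR_rigid}
Suppose that $E$ has no flat points. Let $T$ and $F$ be weak tangents of~$E$. Let $g$ be a non-constant meromorphic function in~$\C$ such that, for every $z$ which is not a pole of~$g$, we have $z\in T$ if and only if $g(z)\in F$. Then $g$ is a M\"obius transformation.
\end{proposition}

\subsection{The general theorem and its proof}

\begin{theorem}\label{TH_gap}
Let $E\subset\C$ be a M\"obius self-similar set without flat points. Then there is $K_0=K_0(E)>1$ such that every $K_0$-quasiregular map $f\colon\CE\to\CE$ with $f^{-1}(E)=E$ is a homeomorphism.
\end{theorem}

\begin{corollary}\label{CR_gap}
Under the same hypothesis, $K(E)\ge K_0$. Moreover, a $K$-quasiconformal automorphism $\varphi$ of $\CE$ can map $E$ onto the Julia set of a rational map $R$, $\deg R\ge2$, only if $K>\sqrt{K_0}$.
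\end{corollary}
\begin{proof}
Julia sets are completely invariant. For the second assertion, apply Theorem~\ref{TH_gap} to the $K^2$-quasiregular map $\varphi^{-1}\circ R\circ\varphi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_gap}}]
Suppose that there are $K_n$-quasiregular maps $f_n$ with $K_n\to1$, $\deg f_n\ge2$ and $f_n^{-1}(E)=E$. Write $f_n=R_n\circ\varphi_n$, where $R_n$ is rational and $\varphi_n$ is $K_n$-quasiconformal and fixes $0,1,\infty$. Then
\[
E_n:=\varphi_n(E)=R_n^{-1}(E)
\]
is a compact subset of $\C$, and $E_n\to E$. We pass to subsequences without changing notation. It suffices to consider two cases.

\smallskip
\noindent\textit{Case 1: every $R_n$ has a critical point $x_n\in E_n$.}
Let $m_n\ge2$ be the local degree at~$x_n$, so that
\[
R_n(x_n+z)=y_n+b_nz^{m_n}\big(1+O(z)\big)\quad\text{as }z\to0,\qquad y_n\in E,\quad b_n\ne0.
\]
Keep $n$ fixed and let $\rho\to0^+$ along a sequence for which
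\[
\frac{E_n-x_n}{\rho}\to T_n,\qquad \frac{E-y_n}{b_n\rho^{m_n}}\to F_n
\]
for some closed sets $T_n$ and~$F_n$. Both contain~$0$. By Lemma~\ref{LM_Hurwitz},
\begin{equation}\label{EQ_power}
T_n=\{z\colon z^{m_n}\in F_n\}.
\end{equation}
By~\eqref{EQ_UP}, $F_n$ meets every annulus $\{\kappa r\le|w|\le r\}$, $r>0$.

Now let $n\to\infty$, with $T_n\to T$ and $F_n\to F$. By a diagonal argument, $F$ is a weak tangent of~$E$, and $T$ is the limit of $(E_n-x_n)/\rho_n$ for some $\rho_n\in(0,1)$. By Lemma~\ref{LM_qc}, $T$ is also a weak tangent of~$E$.

Suppose first that $m_n\to\infty$. By~\eqref{EQ_power}, for every $r>0$ the set $T_n$ contains the vertices of a regular $m_n$-gon inscribed in a circle $|z|=r'$ with $\kappa^{1/m_n}r\le r'\le r$. Hence $T=\C$. Lemma~\ref{LM_copy} then gives $U\subset E$, which is impossible because $E$ has no flat points.

Otherwise we may assume that $m_n=m\ge2$ for all~$n$. Then $T=\{z\colon z^m\in F\}$ by Lemma~\ref{LM_Hurwitz}, contrary to Proposition~\ref{PR_rigid}.

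\smallskip
\noindent\textit{Case 2: no $R_n$ has a critical point on $E_n$.}
For $x\in E_n$, consider the radius of the largest disk centered at $x$ in which $R_n$ is injective. This is a positive continuous function on~$E_n$. Let $r_n$ be its minimum, attained at a point~$x_n$. Every point of $E$ has at least two preimages under~$R_n$, and they lie in~$E_n$. Hence $r_n\le\diam E_n$. By Lemma~\ref{LM_qc}, we may assume that the sets
\[
T_n:=(E_n-x_n)/r_n
\]
converge to a weak tangent $T\ni0$ of~$E$.

Choose a M\"obius transformation $N_n$ such that $N_n\big(R_n(x_n+r_nz)\big)=z+O(z^3)$ as $z\to0$. Univalent meromorphic functions $G$ in $\UD$ with this normalization form a compact family. Indeed, the functions $1/G(1/\zeta)$ make up the classical class $\Sigma$ with vanishing constant term, see~\cite{Du}. Write $N_n=Q_n\circ A_n$, where $Q_n$ is a rotation of the sphere and $A_n$ is affine. Since rotations form a compact group, we may assume that
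\[
g_n(z):=A_n\big(R_n(x_n+r_nz)\big)
\]
converges locally uniformly in $\UD$ to a univalent meromorphic function~$g$. With $F_n:=A_n(E)$, we have:
\begin{itemize}
\item[(a)] $g_n^{-1}(F_n)=T_n$;
\item[(b)] $g_n$ is injective in $D(w,1)$ for every $w\in T_n$;
\item[(c)] $g_n$ is not injective in $D(0,2)$.
\end{itemize}
By Lemma~\ref{LM_copy}, the set $T\cap\UD$ is infinite. Therefore the sets $F_n$ contain three points which converge to three distinct finite limits. In particular, $\inf_n|A_n'|>0$, and we may assume that $F_n$ converges to a weak tangent $F$ of~$E$.

We claim that $(g_n)$ converges locally uniformly in the whole plane. Let $W\subset\C$ be the largest domain containing $\UD$ in which this convergence takes place. The limit, still denoted by~$g$, is non-constant. Suppose that $\zeta\in\C$ is a boundary point of~$W$. By Vitali's theorem, to get a contradiction it is enough to show that $(g_n)$ is normal in a disk centered at~$\zeta$.

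If $\zeta\notin T$, then some disk centered at~$\zeta$ misses $T_n$ for all large~$n$. By~(a), in this disk $g_n$ omits the three points found above, and Montel's theorem applies.

If $\zeta\in T$, then by~(b) the function $g_n$ is injective in $\Delta:=D(\zeta,1/2)$ for all large~$n$. Take a closed disk $\Delta_0\subset\Delta\cap W$. For large $n$ the sets $g_n(\Delta_0)$ contain a fixed disk, and $g_n$ omits this disk in $\Delta\setminus\Delta_0$. So $(g_n)$ is normal in $\Delta\setminus\Delta_0$. It also converges in a neighborhood of~$\Delta_0$, and hence it is normal in~$\Delta$. The claim is proved.

By (a) and Lemma~\ref{LM_Hurwitz}, the function $g$ satisfies the hypothesis of Proposition~\ref{PR_rigid}. Thus $g$ is a M\"obius transformation. But then $g_n$ is injective in $D(0,2)$ for all large~$n$, which contradicts~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{TH_main}}
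Segments, circles and the sphere are Julia sets of rational maps: take conjugates of $z^2-2$, conjugates of~$z^2$, and a Latt\`es map. For all these sets $K(E)=1$.

Conversely, suppose that $K(E)=1$ and $E\ne\CE$. In case~(ii) we conjugate the group so that $E\subset\C$; this does not change~$K(E)$. By Proposition~\ref{PR_classes} and Corollary~\ref{CR_gap}, $E$ has a flat point. Since $K(E)<+\infty$, the set $E$ is the image of a rational Julia set under a homeomorphism of the sphere. As $E\ne\CE$, it has no interior points. Hence there is a disk $V$ such that $E\cap V=L\cap V$ is an open arc of a circle or of a straight line~$L$.

(i) The Julia set in question contains a connected relatively open subset, and some iterate maps this subset onto the whole Julia set. Hence $E$ is connected. Further, $L\cap V$ contains similar copies of $E$ with arbitrarily small ratios. If $L$ were a circle, the infinite set $E$ would lie on two circles of different radii. So $L$ is a line, and $E$ is a compact connected subset of a line, i.e.\ a segment.

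(ii) Choose a loxodromic element $\gamma$ of the group with the repelling fixed point in $V$. Then $E\cap\gamma^n(V)=\gamma^n(L)\cap\gamma^n(V)$ for all $n\ge0$. The circles $\gamma^n(L)$ agree with $E$ near this fixed point, so they all coincide with~$L$. The disks $\gamma^n(V)$ cover the sphere with the possible exception of one point. Since both $E$ and $L$ are perfect, $E=L$.

Finally, $\Can$ is a self-similar set with the open set condition, and it is not a segment. Hence $K(\Can)>1$. \qed

\section{Rigidity of weak tangents}\label{S_rigid}

Throughout this section, $E$ is a M\"obius self-similar set, and $U$, $u$ are as in Definition~\ref{DF_MSS}. For $0<s<1$ we write $sU$ for the disk concentric with $U$ whose radius is $s$ times that of~$U$. By a \emph{symmetry} we mean an injective holomorphic or antiholomorphic map $h\colon U\to U$ such that $h(z)\in E$ if and only if $z\in E$.

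\subsection{Lemmas}

\begin{lemma}\label{LM_line}
Suppose that some symmetry is not the restriction of an element of~$\Mob$. Then $E$ has a weak tangent of the form $\R+iB$, where $B\subset\R$.
\end{lemma}
\begin{proof}
Let $h$ be such a symmetry. We first construct non-trivial maps which preserve $E$ and tend to the identity.

Take $r_n\to0^+$, and let $M_n$ satisfy~\eqref{EQ_MSS} for the disk $D(u,r_n)$. By Remark~\ref{RM_compact}, we may assume that $(M_n-u)/r_n$ converges in~$\Mob$. The maps
\[
z\mapsto\big(h(u+r_nz)-h(u)\big)/r_n
\]
converge locally uniformly in $\C$ to a similarity. Hence there is $c_1>0$ such that, for large~$n$,
\[
h\big(M_n(\tfrac12U)\big)\supset D(y_n,c_1r_n),\qquad\text{where } y_n:=h(M_n(u))\in E.
\]
Let $\widetilde M_n$ satisfy~\eqref{EQ_MSS} for the disk $D(y_n,c_1r_n)$. We may assume that $(\widetilde M_n-h(u))/r_n$ also converges in~$\Mob$. Then the maps
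\[
k_n:=M_n^{-1}\circ h^{-1}\circ\widetilde M_n\colon U\to\tfrac12U
\]
are symmetries, and they converge uniformly to some $k\in\Mob$. By Lemma~\ref{LM_Hurwitz}, $k$ is a symmetry too.

For large $n$, the maps $j_n:=k^{-1}\circ k_n$ are holomorphic in~$U$, and $j_n\to\id$. For $z\in\frac34U$ we have $j_n(z)\in E$ if and only if $z\in E$. Moreover, $j_n\ne\id$, because otherwise $h$ would coincide with an element of~$\Mob$.

Put $v_n:=j_n-\id$ and
\[
\eta_n:=\sup_{\frac34U}\big(|v_n|+|v_n'|\big).
\]
Then $0<\eta_n\to0$. Since $E$ is perfect, there is $x_n\in E\cap\frac12U$ with $v_n(x_n)\ne0$. Set $\sigma_n:=v_n(x_n)/\sqrt{\eta_n}$, so that $|\sigma_n|\le\sqrt{\eta_n}$. We may assume that $T_n:=(E-x_n)/\sigma_n$ converges to a weak tangent~$T$. On any fixed disk and for large~$n$, the map
\[
J_n(z):=\big(j_n(x_n+\sigma_nz)-x_n\big)/\sigma_n
\]
satisfies $J_n(z)\in T_n$ if and only if $z\in T_n$, and
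\[
\big|J_n(z)-z-\sqrt{\eta_n}\,\big|\le\eta_n|z|.
\]
Fix $t>0$. It follows that the iterate of $J_n$ of order $\lfloor t/\sqrt{\eta_n}\rfloor$ converges to $z\mapsto z+t$ locally uniformly in~$\C$. By Lemma~\ref{LM_Hurwitz}, $z+t\in T$ if and only if $z\in T$. Thus $T$ is a union of horizontal lines.
\end{proof}

\begin{lemma}\label{LM_sym}
If $E$ has no flat points, then every symmetry is the restriction of an element of~$\Mob$.
\end{lemma}
\begin{proof}
Suppose that $h$ is a symmetry for which this fails, and let $T=\R+iB$ be the weak tangent given by Lemma~\ref{LM_line}. By Lemma~\ref{LM_copy}, there are $M\in\Mob$ and a disk $\Delta=M(U)$ such that $M(E\cap U)=T\cap\Delta$. Let $B_0$ be the non-empty set of those $b\in B$ for which the line $\R+ib$ meets~$\Delta$. Since $T$ has no flat points in~$\Delta$, the set $B_0$ contains no interval and has no isolated points.

The map $H:=M\circ h\circ M^{-1}$ takes $T\cap\Delta$ into itself. So on each chord $\Delta\cap(\R+ib)$, $b\in B_0$, the function $\Im H$ takes values in $B_0$ and hence is constant. Therefore the harmonic function $\partial_x\Im H$ vanishes on all these chords. Since $B_0$ has no isolated points, by real analyticity it vanishes identically.

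Thus the harmonic function $\Im H$ depends on $y$ only, and so it is linear. It follows that $H$ is a similarity. Hence $h$ coincides with an element of~$\Mob$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{PR_rigid}}
By Lemma~\ref{LM_copy}, $T$ has no isolated points. So there is an open set $V$ meeting $T$ in which $g$ is holomorphic and injective. Apply Lemma~\ref{LM_copy} to $T$ and~$V$, and let $M_1$ be the resulting map. The open set $g(M_1(U))$ meets~$F$. Apply Lemma~\ref{LM_copy} to $F$ and this set, and let $M_2$ be the resulting map. Then
\[
M_1^{-1}\circ(g|_V)^{-1}\circ M_2\colon U\to U
\]
is a symmetry. By Lemma~\ref{LM_sym}, it coincides with an element of~$\Mob$. Hence $g$ coincides with a M\"obius transformation on an open set, and therefore everywhere. \qed

\section{Sets close to rational Julia sets}\label{S_examples}

For $0<\lambda<1/2$ denote by $\Can_\lambda$ the self-similar set generated by the two maps $z\mapsto\pm\big(1+\lambda(z-1)\big)$. The set $\Can_{1/3}$ is similar to~$\Can$.

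\begin{theorem}\label{TH_examples}
The following statements hold:
\begin{itemize}
\item[(i)] $1<K(\Can_\lambda)\le1+O(\lambda)$ as $\lambda\to0^+$;
\item[(ii)] there is a Cantor set $E\subset\R$ which has $K(E)=1$ but is not the Julia set of any rational map.
\end{itemize}
\end{theorem}

The set in (ii) will be the Julia set of a sequence of quadratic polynomials. Holomorphic motions of such sets were studied by Comerford~\cite{Co}; the elementary case below suffices for us. Put $D:=D(0,2)$.

\subsection{Lemmas}

\begin{lemma}\label{LM_motion}
Let $\rho>1$. For $j\ge1$ and $|t|<\rho$, let $g^{\pm}_{j,t}$ be univalent maps of $D$ into $D(\pm1,1/2)$ which depend holomorphically on~$t$. Let $X_t$ be the set of all points
\[
\pi_t(\varepsilon):=\lim_{n\to\infty}g^{\varepsilon_1}_{1,t}\circ\dots\circ g^{\varepsilon_n}_{n,t}(0),\qquad\varepsilon\in\{\pm1\}^{\mathbb N}.
\]
Then $X_1$ is the image of $X_0$ under a $\frac{\rho+1}{\rho-1}$-quasiconformal automorphism of~$\CE$.
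\end{lemma}
\begin{proof}
The maps contract the hyperbolic metric of $D$ by a uniform factor. Hence the limits exist and are holomorphic in~$t$. The maps are univalent and the two target disks are disjoint, so $\pi_t$ is injective. Thus $\pi_t\circ\pi_0^{-1}$ is a holomorphic motion of $X_0$ over the disk $|t|<\rho$. By S\l odkowski's theorem~\cite{Sl}, it extends to a holomorphic motion of~$\CE$, whose map at time $t$ is $\frac{\rho+|t|}{\rho-|t|}$-quasiconformal.
\end{proof}

Let $A$ be a large positive number. For complex $a$ with $|a-A|<A/2$, the polynomial $P_a(z):=a(z^2-1)+1$ has the inverse branches
\[
g_a^\pm(z):=\pm\sqrt{1+(z-1)/a}.
\]
They are univalent in $D(0,A/8)$ and map this disk into $D(\pm1,1/2)$. Hence any composition $G$ of such branches is univalent in $D(0,A/8)$. By the Koebe distortion theorem,
\begin{equation}\label{EQ_Koebe}
|G''/G'|=O(1/A)\quad\text{in }D.
\end{equation}
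Here and below the implied constants are absolute.

For a sequence $\mathbf a=(a_j)_{j\ge1}$ in $[A,A+1]$, let $E_{\mathbf a}$ be the set defined as in Lemma~\ref{LM_motion} by the maps $g^\pm_{a_j}$. It is a Cantor subset of $[-1,1]$. If $\mathbf a$ has period~$q$, then $E_{\mathbf a}$ is the Julia set of the polynomial $P_{a_q}\circ\dots\circ P_{a_1}$.

\begin{lemma}\label{LM_period}
If $A$ is large enough and $E_{\mathbf a}$ is the Julia set of a rational map, then $a_{n+p}-a_n\to0$ as $n\to\infty$ for some integer $p\ge1$.
\end{lemma}
\begin{proof}
Write $E:=E_{\mathbf a}$. We call the intervals $g_{a_1}^{\varepsilon_1}\circ\dots\circ g_{a_n}^{\varepsilon_n}([-1,1])$ \emph{basic} intervals of level~$n$. Their endpoints belong to~$E$. Each of them contains two basic intervals of the next level, one at either end. By~\eqref{EQ_Koebe}, these are at least four times shorter, provided $A$ is large. Hence every basic interval $I$ satisfies $\dist(I,E\setminus I)\ge2|I|$.

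Conversely, a non-degenerate closed interval $I$ with endpoints in $E$ and with $\dist(I,E\setminus I)>|I|$ is basic. Indeed, let $I'$ be the smallest basic interval containing~$I$. Then $I$ contains the middle gap of~$I'$, so $|I|\ge|I'|/2$. The endpoints of $I'$ lie within distance $|I'|/4$ from~$I$, and hence they belong to~$I$.

Suppose that $E=J(R)$. Let $x\in E$ be a repelling periodic point of~$R$, of period~$q$, and let $h$ be the iterate of $R$ of order~$2q$. Near~$x$, the map $h$ is conformal, and $h(z)\in E$ if and only if $z\in E$. Since $E\subset\R$ is perfect, $h$ is real on the real line near~$x$, and $h'(x)>1$.

Let $\varepsilon$ be the sequence of signs corresponding to~$x$, and let $I_n$ be the basic interval of level $n$ containing~$x$. By the above characterization, $h(I_n)$ and $h^{-1}(I_n)$ are basic for all large~$n$. Hence there is $p\ge1$ such that $h(I_{n+p})=I_n$ for all large~$n$. This has two consequences.

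First, $I_n$ lies at the right or at the left end of $I_{n-1}$ according to the sign of $\varepsilon_1\cdots\varepsilon_n$. Since $h$ is increasing, this product is eventually $p$-periodic, and so is~$\varepsilon_n$.

Second, $|I_n|/|I_{n+p}|\to h'(x)$. Hence the numbers $\tau_n:=\log(|I_n|/|I_{n-1}|)$ satisfy
\begin{equation}\label{EQ_tau}
\tau_{n+p}-\tau_n\to0.
\end{equation}

Now fix $k\ge1$. For signs $e=(e_0,\dots,e_k)$ and for $b=(b_0,\dots,b_k)$ in the polydisk $\max_j|b_j-A|<A/2$, put
\[
G:=g_{b_0}^{e_0}\circ\dots\circ g_{b_{k-1}}^{e_{k-1}},\qquad g:=g_{b_k}^{e_k},\qquad
\Phi_e(b):=\log\left(2e_kb_k\,\frac{G(g(1))-G(g(-1))}{G(1)-G(-1)}\right).
\]
We have $g(1)-g(-1)=e_k\big(1+O(1/A)\big)/b_k$. By~\eqref{EQ_Koebe}, the expression under the logarithm is therefore $1+O(1/A)$. So $\Phi_e$ is holomorphic and $O(1/A)$ in the polydisk. Cauchy's estimate on complex lines gives an absolute constant $C$, independent of~$k$, such that
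\begin{equation}\label{EQ_Lip}
|\Phi_e(b)-\Phi_e(b')|\le CA^{-2}\max_j|b_j-b_j'|\qquad\text{for }b,b'\in[A,A+1]^{k+1}.
\end{equation}
For real~$b$ the interval $G([-1,1])$ has length at most $2\cdot4^{-k}$. Applying~\eqref{EQ_Koebe} to the composition of the first $n-k-1$ branches, we obtain for $n>k$
\[
\tau_n=-\log(2a_n)+\Phi_{(\varepsilon_{n-k},\dots,\varepsilon_n)}(a_{n-k},\dots,a_n)+O(4^{-k}).
\]

Let $\delta:=\limsup_n|a_{n+p}-a_n|$. Combining the last formula with \eqref{EQ_tau}, \eqref{EQ_Lip} and the eventual periodicity of~$\varepsilon_n$, we get
\[
\frac{\delta}{A+1}\le\frac{C\delta}{A^2}+O(4^{-k}).
\]
Letting $k\to\infty$, we see that $\delta=0$ whenever $A^2>C(A+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH_examples}}
(i) The lower bound is contained in Theorem~\ref{TH_main}. For the upper bound put $a:=1/(2\lambda)$, $w:=(z-1)/a$, and
\[
g_t^\pm(z):=\pm\Big(1+\frac w2+t\,\theta(z)\Big),\qquad\text{where }\theta(z):=\sqrt{1+w}-1-\frac w2 .
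\]
For large $a$ we have $|\theta|+|\theta'|\le C_1/a^2$ in~$D$, with an absolute constant~$C_1$. If $|t|<a/(4C_1)$, then the derivative of $g_t^+$ has positive real part in~$D$. So the maps $g_t^\pm$ are univalent in $D$, and they take $D$ into $D(\pm1,1/2)$.

In Lemma~\ref{LM_motion} we now have $X_0=\Can_\lambda$ and $X_1=J(P_a)$. Hence $J(P_a)=\varphi(\Can_\lambda)$, where $\varphi$ has dilatation $1+O(\lambda)$. The map $\varphi^{-1}\circ P_a\circ\varphi$ has Julia set~$\Can_\lambda$, and all its iterates have dilatation $1+O(\lambda)$.

(ii) Let $A$ be as in Lemma~\ref{LM_period}. Denote by $|n|_2$ the $2$-adic absolute value of~$n$, and set
\[
a_n:=A+|n|_2,\qquad E:=E_{\mathbf a}.
\]
For every $p\ge1$ we have $|a_{n+p}-a_n|\to|p|_2>0$ along the sequence $n=2^j$. By Lemma~\ref{LM_period}, $E$ is not the Julia set of a rational map.

On the other hand, for $j\ge1$ the sequence $b_n:=A+\max\{|n|_2,2^{-j}\}$ has period~$2^j$, and $|a_n-b_n|\le2^{-j}$ for all~$n$. Apply Lemma~\ref{LM_motion} to the maps $g^\pm_{a_n+t(b_n-a_n)}$, $|t|<2^j$. It shows that $E$ is mapped onto the polynomial Julia set $E_{\mathbf b}$ by a quasiconformal automorphism with dilatation at most $(2^j+1)/(2^j-1)$. Conjugating as in~(i) and letting $j\to\infty$, we conclude that $K(E)=1$. \qed

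\end{document}
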